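\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[One-dimensional IBVP: the sharp integrability condition]{Initial--boundary value problems for unbounded nearly incompressible vector fields in one space dimension: the sharp integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

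\begin{abstract}
We determine how much integrability is needed for the well-posedness of initial-boundary value problems for one-dimensional transport equations with a nearly incompressible velocity $b$ and density $\rho$. Let $\omega_f(s)$ be the largest integral of $|f|$ over a set of measure at most $s$. We prove existence and uniqueness of bounded solutions whenever $\liminf_{s\to0}\omega_\rho(s)\,\omega_{b\rho}(s)/s=0$. In particular, if $\rho$ is bounded, it suffices that $b\rho$ is summable. Nothing is assumed on the normal trace of $b\rho$, which need not be a measure. The condition is optimal: every pair of moduli that violates it admits a counterexample. We also find the optimal condition for unbounded solutions. For $\rho\in L^p$ and $b\in L^q$, bounded solutions are always unique if and only if $2/p+1/q\le1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

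The theory of DiPerna--Lions~\cite{DPL} and Ambrosio~\cite{Amb} gives well-posedness of transport equations when the velocity has Sobolev or $BV$ regularity and its divergence is under control. In applications to conservation laws, that control is often replaced by the existence of a density which is transported by the field, see~\cite{DL}. In one space dimension such a density makes differentiability unnecessary. For the Cauchy problem with bounded coefficients this was shown by Bouchut--James~\cite{BJ}, Panov~\cite{Panov} and Gusev~\cite{Gusev}. Dovetta, Marconi and Spinolo~\cite[Theorem 1.2]{DMS} proved existence and uniqueness for the initial-boundary value problem when the velocity, the density and the solution are all bounded. In several dimensions, by contrast, uniqueness can fail for bounded fields that lose $BV$ regularity only at the boundary~\cite{CDS}.

In this paper we remove the three boundedness assumptions of~\cite{DMS} and identify the exact condition that replaces them. Throughout, $\Omega:=\,]0,T[\,\times\,]\alpha,\beta[$ is a bounded rectangle.

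\begin{definition}
A Borel function $b:\Omega\to\R$ is \emph{nearly incompressible with density} $\rho$ if $\rho\ge0$, both $\rho$ and $b\rho$ belong to $L^1(\Omega)$, and $\partial_t\rho+\partial_x[b\rho]=0$ in the sense of distributions on $\Omega$.
\end{definition}

We study the problem
\begin{equation}\label{e:ibvp}
\begin{cases}
\partial_t[\rho\theta]+\partial_x[b\rho\theta]=0&\text{on }\Omega,\\
\theta(t,\alpha)=\bar\theta(t)&\text{where the flow enters at }\alpha,\\
\theta(t,\beta)=\underline\theta(t)&\text{where the flow enters at }\beta,\\
\theta(0,\cdot)=\theta_0 .
\end{cases}
\end{equation}
In~\cite{CCS,DMS} the inflow boundary is the set where the outward normal trace of $b\rho$ is negative. For unbounded fields this trace may fail to be a measure, even if $\rho$ is bounded (Example~\ref{x:rough}). Definition~\ref{d:ibvp} gives a meaning to~\eqref{e:ibvp} in every case, and it agrees with the definition of~\cite{DMS} in the setting of that paper.

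We measure the size of a summable function $f$ by its \emph{modulus of integrability}
\[
\omega_f(s):=\sup\Big\{\int_E|f|:\ |E|\le s\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Let $b$ be nearly incompressible with density $\rho$, and assume that
\begin{equation}\label{e:H}
\liminf_{s\to0^+}\frac{\omega_\rho(s)\,\omega_{b\rho}(s)}{s}=0 .
\end{equation}
For all bounded Borel data $\theta_0,\bar\theta,\underline\theta$, problem~\eqref{e:ibvp} has a solution $\theta$, in the sense of Definition~\ref{d:ibvp}, such that
\[
\|\theta\|_{L^\infty}\le\max\{\sup|\theta_0|,\ \sup|\bar\theta|,\ \sup|\underline\theta|\}.
\]
Any two bounded solutions $\theta_1,\theta_2$ satisfy $\rho\theta_1=\rho\theta_2$ a.e.\ on $\Omega$.
\end{theorem}

Condition~\eqref{e:H} is automatic if $\rho$ is bounded. In that case the theorem asks nothing of $b$ beyond the summability of $b\rho$. More generally, \eqref{e:H} holds if $\rho\in L^p$ and $b\rho\in L^{p'}$ for some $1\le p\le\infty$. It also holds beyond duality: for $1<p<\infty$, one of these two spaces can be replaced by its weak version.

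The comparison principle and the trace renormalization property of~\cite{DMS} hold under the same assumption. The trace $\Tr$ and the notion of finite flux are defined in \S\ref{ss:def}.

\begin{corol}\label{c:comp}
Assume~\eqref{e:H}. Bounded solutions with ordered data are ordered a.e.\ on $\{\rho>0\}$. If $\theta$ is a bounded solution and $\Lambda:\R\to\R$ is Borel and locally bounded, then $\Lambda(\theta)$ is the solution with data $\Lambda(\theta_0),\Lambda(\bar\theta),\Lambda(\underline\theta)$. If in addition $\rho$ has finite flux, then
\[
\Tr[\rho\Lambda(\theta)]=\Lambda\Big(\frac{d\,\Tr[\rho\theta]}{d\,\Tr[\rho]}\Big)\Tr[\rho]\qquad\text{as measures on }\partial\Omega .
\]
\end{corol}

Next we turn to unbounded solutions.

\begin{theorem}\label{t:unb}
Assume~\eqref{e:H}. For any Borel data, there is at most one function $\rho\theta$ such that $\theta$ solves~\eqref{e:ibvp} and
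\begin{equation}\label{e:H2}
\liminf_{s\to0^+}\frac{\omega_\rho(s)\,\omega_{b\rho\theta}(s)+\omega_{b\rho}(s)\,\omega_{\rho\theta}(s)}{s}=0 .
\end{equation}
\end{theorem}

Both theorems are optimal. We call \emph{modulus} a continuous, concave, non-decreasing function $\omega$ on $[0,+\infty[$ which vanishes only at $0$.

\begin{theorem}\label{t:sharp}
Let $\omega_1\le\omega_3$ and $\omega_2\le\omega_4$ be moduli such that
\begin{equation}\label{e:notH}
\liminf_{s\to0^+}\frac{\omega_1(s)\,\omega_4(s)+\omega_2(s)\,\omega_3(s)}{s}>0 .
\end{equation}
Then there are a nearly incompressible field $b$ with density $\rho>0$ and a solution $\theta$ of~\eqref{e:ibvp} with zero data such that $\rho\theta\not\equiv0$ and
\[
\omega_\rho\le C\omega_1,\qquad\omega_{b\rho}\le C\omega_2,\qquad\omega_{\rho\theta}\le C\omega_3,\qquad\omega_{b\rho\theta}\le C\omega_4 .
\]
If $\omega_3=\omega_1$ and $\omega_4=\omega_2$, then $\theta$ can be taken bounded.
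\end{theorem}

If the lower limit in~\eqref{e:notH} is zero, the four bounds imply~\eqref{e:H} and~\eqref{e:H2}. So the class defined by these bounds is a uniqueness class \emph{if and only if} that lower limit is zero. By the Hardy--Littlewood--P\'olya principle~\cite[Chapter 2, \S4]{BS}, it also follows that no hypothesis of the form $\rho\in E_1$, $b\rho\in E_2$, with $E_1,E_2$ rearrangement-invariant Banach function spaces, can improve on Theorem~\ref{t:main}.

In the examples, $\theta$ vanishes near $t=0$ and near the lateral boundary, so they do not depend on how the data are imposed. Moreover, $(\rho,b\rho)$ has a continuous potential, so the loss of uniqueness is not caused by mass collapsing to a point.

In the scale of Lebesgue spaces the results read as follows.

\begin{corol}\label{c:leb}
Let $p,q,r\in[1,\infty]$ with $r\le p$.
\begin{itemize}
\item[i)] Bounded solutions are unique for all fields with $\rho\in L^p$, $b\rho\in L^q$ if and only if $\frac1p+\frac1q\le1$.
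\item[ii)] Bounded solutions are unique for all fields with $\rho\in L^p$, $b\in L^q$ if and only if $\frac2p+\frac1q\le1$.
\item[iii)] Solutions with $\rho\theta\in L^r$ are unique for all fields with $\rho\in L^p$, $b\in L^q$ if and only if $\frac1p+\frac1q+\frac1r\le1$. For $p=\infty$, the counterexamples satisfy $C^{-1}\le\rho\le C$.
\end{itemize}
\end{corol}

We now compare these statements with earlier work. Gusev~\cite{Gusev} proves uniqueness of locally summable solutions of the Cauchy problem when $b$ is bounded and $\rho$ is bounded and positive. This corresponds to $(p,q,r)=(\infty,\infty,1)$ in iii), where we allow boundary data and vacuum. He also treats bounded $b$ and $\rho\theta$ with $\rho>0$ locally summable; this is a case with $r>p$, which we do not discuss. Gusev and Korobkov~\cite{GK} prove that the chain rule holds for all compactly supported, divergence-free planar fields in $L^p$ if and only if $p\ge2$. For the field $(\rho,b\rho)$, their result is the interior counterpart of the case $p=q=2$ of i). Ambrosio, Bianchini, Renzi and Vitillaro~\cite{ABRV} relate uniqueness of non-negative bounded solutions, in any dimension, to non-branching of characteristics. That criterion concerns an individual field. Ours is exact for classes defined by size, and we do not claim that~\eqref{e:H} is necessary for a given field.

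Several of our tools are borrowed. The use of a potential $Q$ of $(\rho,b\rho)$, whose level sets act as characteristics, comes from~\cite{Panov,Gusev,DMS}, and Gusev tests the equation with functions of a mollification of $Q$. The level curves are the quantile curves of $\rho$, studied for instance in~\cite{BouJui}. We replace mollification by the Lipschitz truncation of~\cite{AF}, performed in coordinates whose aspect ratio depends on the scale. The resulting estimate is an anisotropic relative of the results on Jacobians slightly below the natural exponent~\cite{IS,Greco}. The counterexamples use the staircase laminates of Faraco~\cite{Faraco} and Conti--Faraco--Maggi~\cite{CFM}. These were applied in~\cite{FMO} to maps with zero Jacobian, of the kind first built by Hencl~\cite{Hencl}. For convex integration applied to transport equations in higher dimension, see~\cite{MS}.

\subsection*{Outline}
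\S\ref{s:prel} contains preliminary material and the definition of solution. Theorems~\ref{t:main} and~\ref{t:unb} are proved in \S\ref{s:main}, Theorem~\ref{t:sharp} in \S\ref{s:sharp}, and the two corollaries in \S\ref{s:cor}.

\subsection*{Notation}
We write $|E|$ for the Lebesgue measure of $E$ and $\one_E$ for its indicator function. The negative part of a measure $\nu$ is $\nu^-$, and $e_\#\nu$ is its image under a map $e$. By ``$\rho$-a.e.'' we mean a.e.\ on $\{\rho>0\}$. All functions are taken to be Borel. The constant $C$ may change from line to line, but never depends on the scale $s$ or on the indices of a sequence.

\section{Preliminary results}\label{s:prel}

\subsection{Moduli of integrability}
If $f^*$ is the decreasing rearrangement of $|f|$, then $\omega_f(s)=\int_0^sf^*$. So $\omega_f$ is concave, tends to $0$ with $s$, and satisfies $\omega_f(Cs)\le C\omega_f(s)$ for $C\ge1$. H\"older's inequality gives $\omega_f(s)\le s^{1-1/p}\sup_{|E|\le s}\|f\|_{L^p(E)}$, and the supremum tends to $0$ if $f\in L^p$ with $p<\infty$. Hence
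\begin{equation}\label{e:holder}
f\in L^p(\Omega),\quad g\in L^q(\Omega),\quad \tfrac1p+\tfrac1q\le1\quad\Longrightarrow\quad\omega_f(s)\,\omega_g(s)=o(s).
\end{equation}
We set $\bar\omega_f(s):=\omega_f(s)+s$. Conditions~\eqref{e:H} and~\eqref{e:H2} do not change if $\omega_\rho,\omega_{b\rho}$ are replaced by $\bar\omega_\rho,\bar\omega_{b\rho}$. If $\theta$ is bounded, \eqref{e:H} implies~\eqref{e:H2}.

\subsection{Lipschitz truncation}
We use the following standard result, see~\cite{AF} and~\cite[\S6.6]{EG}.

\begin{lemma}\label{l:trunc}
For $f\in W^{1,1}(\R^2)$ and $\lambda>0$ there is a Lipschitz function $\tilde f$ such that
\[
\|\nabla\tilde f\|_{L^\infty}\le C\lambda,\qquad|\{\tilde f\ne f\}|\le\frac C\lambda\int_{\{|\nabla f|>\lambda\}}|\nabla f| ,
\]
where $C$ is an absolute constant.
\end{lemma}

Indeed, up to a null set, $f$ is $C\lambda$-Lipschitz where the maximal function of $|\nabla f|$ is at most $2\lambda$. The complement of this set is estimated by the weak type inequality applied to $|\nabla f|\one_{\{|\nabla f|>\lambda\}}$.

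\subsection{Distributional formulation of the initial-boundary value problem}\label{ss:def}
If $u,bu\in L^1(\Omega)$ and $\psi:\R^2\to\R$ is Lipschitz, we set
\[
\langle\Tr[u],\psi\rangle:=\int_\Omega u\,(\partial_t\psi+b\,\partial_x\psi)\,dx\,dt .
\]
The equation $\partial_tu+\partial_x[bu]=0$ holds on $\Omega$ if and only if the distribution $\Tr[u]$ is supported in $\partial\Omega$. It is then the outward normal trace of $(u,bu)$. We say that $u$ has \emph{finite flux} if this distribution is a finite signed measure on $\partial\Omega$. In that case, by mollification, $\langle\Tr[u],\psi\rangle=\int\psi\,d\Tr[u]$ for all Lipschitz $\psi$. Similarly, if $u$ solves the equation, then $\langle\Tr[u],\psi\rangle=0$ for all Lipschitz $\psi$ with compact support in $\Omega$.

Let $\Gamma:=\partial\Omega\cap\{t<T\}$. We collect the data in one function $\vartheta$ on $\Gamma$:
\[
\vartheta(0,x):=\theta_0(x),\qquad\vartheta(t,\alpha):=\bar\theta(t),\qquad\vartheta(t,\beta):=\underline\theta(t),
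\]
with $\vartheta:=0$ at the two corners.

\begin{definition}\label{d:ibvp}
A function $\theta$ is a \emph{solution} of~\eqref{e:ibvp} if the following hold.
\begin{itemize}
\item[i)] $\rho\theta$ and $b\rho\theta$ belong to $L^1(\Omega)$, and $\partial_t[\rho\theta]+\partial_x[b\rho\theta]=0$ on $\Omega$.
\item[ii)] Whenever $0\le\tilde\rho\le\rho$ and both $\tilde\rho$ and $\tilde\rho\theta$ have finite flux, the Radon--Nikodym derivative satisfies
\begin{equation}\label{e:bc}
\frac{d\,\Tr[\tilde\rho\theta]}{d\,\Tr[\tilde\rho]}=\vartheta\qquad\Tr[\tilde\rho]^-\text{-a.e.\ on }\Gamma .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{r:same}
Assume~\eqref{e:H}, let $\rho$ have finite flux, and let $\theta$ be bounded and satisfy i). By Proposition~\ref{p:lagr} and~\eqref{e:green2} below, $\Tr[\rho\theta]$ is then a measure, absolutely continuous with respect to $|\Tr[\rho]|$. By Proposition~\ref{p:formula}, ii) is equivalent to~\eqref{e:bc} for the single choice $\tilde\rho=\rho$. If $b$ and $\rho$ are bounded, $\Tr[\rho]$ is a bounded function on $\partial\Omega$, and this is exactly~\cite[Definition 2.7]{DMS}. Thus Theorem~\ref{t:main} contains~\cite[Theorem 1.2]{DMS}.
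\end{remark}

The smaller densities $\tilde\rho$ are needed because $\rho$ itself may not have finite flux.

\begin{example}\label{x:rough}
On $]0,2\pi[\,\times\,]0,1[$ let
\[
Q(t,x):=x+\sum_{k\ge1}k\,8^{-k}(1-2^kx)^+\sin(8^kt),\qquad\rho:=\partial_xQ,\qquad b:=-\partial_tQ/\rho .
\]
Then $5/9\le\rho\le13/9$ and $|b|\le C\log^2(2/x)$. In particular~\eqref{e:H} holds and $b\in L^q$ for every $q<\infty$. On the side $x=0$, $\Tr[\rho]$ is the derivative of $Q(\cdot,0)$. It is not a finite measure, because the Fourier coefficients of $Q(\cdot,0)$ are not $O(1/n)$.
\end{example}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:unb}}\label{s:main}

\subsection{Proof roadmap}
In \S\ref{ss:char} we decompose $\rho$ into integral curves of $b$ that join two points of $\partial\Omega$. This needs no assumption on the moduli. In \S\ref{ss:sep} we deduce from~\eqref{e:H} that distinct curves have distinct endpoints. In \S\ref{ss:lagr} we deduce from~\eqref{e:H2} that a solution is constant on almost every curve. The normal traces can then be computed explicitly, and in \S\ref{ss:end} we find that the boundary condition prescribes the constant on each curve.

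\subsection{The potential function and the characteristic curves}\label{ss:char}
Fix $Q\in W^{1,1}(\Omega)$ such that
\[
\partial_xQ=\rho,\qquad\partial_tQ=-b\rho .
\]
After modifying $Q$ and $\rho$ on a null set, we may assume that, for every $t$, the function $Q(t,\cdot)$ is absolutely continuous on $[\alpha,\beta]$ with derivative $\rho(t,\cdot)$.

\begin{lemma}\label{l:X}
There are a Borel set $\cG\subseteq\R$ of full measure and a Borel map $X:[0,T]\times\cG\to[\alpha,\beta]$ with the following properties, where $D_h:=\{t\in\,]0,T[\,:\alpha<X(t,h)<\beta\}$.
\begin{itemize}
\item[(a)] $X(t,\cdot)$ is non-decreasing for every $t$.
\item[(b)] For every $h\in\cG$, the curve $X(\cdot,h)$ is absolutely continuous. Its derivative is $b(t,X(t,h))$ a.e.\ on $D_h$ and $0$ a.e.\ outside $D_h$.
\item[(c)] For every Borel function $\phi\ge0$,
\begin{equation}\label{e:cv}
\int_\Omega\phi\big(t,x,Q(t,x)\big)\rho\,dx\,dt=\int_{\cG}\int_{D_h}\phi\big(t,X(t,h),h\big)\,dt\,dh .
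\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Set $Y(t,h):=\alpha+|\{x\in\,]\alpha,\beta[\,:Q(t,x)<h\}|$. For fixed $t$, the map $Q(t,\cdot)$ sends $\rho(t,x)\,dx$ to the Lebesgue measure on $]Q(t,\alpha),Q(t,\beta)[$. This interval coincides, up to an endpoint, with $\{h:\alpha<Y(t,h)<\beta\}$. Also, $Y(t,Q(t,x))=x$ outside the intervals on which $Q(t,\cdot)$ is constant. Hence~\eqref{e:cv} holds with $Y$ in place of $X$. In particular, $B:=b(t,Y)\one_{\{\alpha<Y<\beta\}}$ belongs to $L^1(]0,T[\,\times\R)$.

Let $f\in C_c(\R)$ and $F(k):=\int_k^\infty f$. By Fubini's theorem,
\[
\int_\R f(h)\,(Y(t,h)-\alpha)\,dh=\int_\alpha^\beta F(Q(t,x))\,dx .
\]
By the chain rule, the distributional time derivative of the right-hand side is
\[
\int_\alpha^\beta f(Q)\,b\rho\,dx=\int_\R f(h)B(t,h)\,dh .
\]
So, for $h$ in a Borel set $\cG$ of full measure, $Y(\cdot,h)$ agrees a.e.\ with an absolutely continuous function $X(\cdot,h)$ whose derivative is $B(\cdot,h)$. The map $X$ is a limit of time averages of $Y$. Hence it is Borel and non-decreasing in $h$.
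\end{proof}

A \emph{characteristic} is a pair $\gamma=(h,I)$, where $h\in\cG$ and $I=\,]\sigma^-,\sigma^+[$ is a connected component of $D_h$. Its entry and exit points are
\[
e^-(\gamma):=(\sigma^-,X(\sigma^-,h))\in\Gamma,\qquad e^+(\gamma):=(\sigma^+,X(\sigma^+,h))\in\partial\Omega .
\]
We enumerate the rationals and identify $(h,I)$ with $(h,j)$, where $j$ is the index of the first rational in $I$. The set $\cC$ of characteristics then becomes a Borel subset of $\R\times\mathbb N$, and $e^\pm$ are Borel maps. Let $\pi$ be the restriction to $\cC$ of the product of the Lebesgue measure and the counting measure.

By~\eqref{e:cv}, for $\rho$-a.e.\ $(t,x)$ the number $h=Q(t,x)$ belongs to $\cG$ and $x=X(t,h)$. We denote by $\gamma_{t,x}$ the characteristic $(h,I)$ with this value of $h$ and with $t\in I$. Then~\eqref{e:cv} gives, for Borel $\phi\ge0$,
\begin{equation}\label{e:cv2}
\int_\Omega\phi(t,x,\gamma_{t,x})\,\rho\,dx\,dt=\int_\cC\int_I\phi\big(t,X(t,h),\gamma\big)\,dt\,d\pi(\gamma).
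\end{equation}
We call $\theta$ \emph{Lagrangian} if $\theta(t,x)=\hat\theta(\gamma_{t,x})$ $\rho$-a.e., for some Borel function $\hat\theta$ on $\cC$. By~\eqref{e:cv2}, $\hat\theta$ is determined $\pi$-a.e.

\begin{lemma}\label{l:green}
If $\theta$ is Lagrangian and $\rho\theta,b\rho\theta\in L^1(\Omega)$, then
\begin{equation}\label{e:green}
\langle\Tr[\rho\theta],\psi\rangle=\int_\cC\hat\theta\,\big[\psi\circ e^+-\psi\circ e^-\big]\,d\pi\qquad\text{for all }\psi\in C^1_c(\R^2).
\end{equation}
In particular, $\theta$ satisfies i) in Definition~\ref{d:ibvp}. If $\hat\theta\in L^1(\pi)$, then $\rho\theta$ has finite flux.
\end{lemma}

\begin{proof}
By~\eqref{e:cv2} and Lemma~\ref{l:X}(b), the left-hand side equals the absolutely convergent integral $\int_\cC\hat\theta\int_I\frac d{dt}\psi(t,X(t,h))\,dt\,d\pi$.
\end{proof}

\subsection{Separation of the characteristics}\label{ss:sep}

\begin{lemma}\label{l:sep}
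Assume~\eqref{e:H}. After removing a countable set from $\cG$, the following hold for every open interval $J\subseteq\,]0,T[$.
\begin{itemize}
\item[(a)] If $h_1<h_2$ and $|J\setminus D_{h_1}|=|J\setminus D_{h_2}|=0$, then $X(\cdot,h_1)<X(\cdot,h_2)$ on the closure of $J$.
\item[(b)] If $|J\setminus D_h|=0$, then $J\subseteq D_h$.
\end{itemize}
Moreover, $e^-$ and $e^+$ are injective and have disjoint images.
\end{lemma}

\begin{proof}
{\sc Step 1:} we prove (a) by a length--area argument. Suppose that $X(\sigma,h_1)=X(\sigma,h_2)=\xi$ for some $\sigma\in\bar J$. By monotonicity, every $h\in\cG\cap[h_1,h_2]$ satisfies $X(\sigma,h)=\xi$ and $|J\setminus D_h|=0$. For $s>0$ set
\[
\ee:=\sqrt{\bar\omega_\rho(s)\,\bar\omega_{b\rho}(s)/s},\qquad\tau:=\bar\omega_\rho(s)/\ee,\qquad a:=\bar\omega_{b\rho}(s)/\ee .
\]
Then $\tau a=s$ and $\tau\le\sqrt{\bar\omega_\rho(s)}$. So, for small $s$, there is an interval $J'\subseteq J$ of length $\tau$ with $\sigma$ as an endpoint. The rectangle $\mathcal R:=J'\times\,]\xi-a,\xi+a[$ has area $2s$.

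Each of the curves above either stays in $\mathcal R$ throughout $J'$, or travels a distance at least $a$ before it first leaves $\mathcal R$. In both cases
\[
\int_{D_h}\one_{\mathcal R}(t,X(t,h))\Big(\frac1\tau+\frac{|b(t,X(t,h))|}a\Big)dt\ge1 .
\]
Integrating in $h$ and using~\eqref{e:cv}, we obtain
\[
h_2-h_1\le\frac{\omega_\rho(2s)}\tau+\frac{\omega_{b\rho}(2s)}a\le4\ee .
\]
This is impossible, since $\liminf_{s\to0}\ee=0$ by~\eqref{e:H}.

{\sc Step 2:} we prove (b). It suffices to consider intervals $J$ with rational endpoints. If (b) fails for $h$, then $X(\cdot,h)$ takes the value $\alpha$ or $\beta$ in $J$. Suppose that it fails for $h_1<h_2$ and that both curves take the value $\alpha$ in $J$. At a time where $X(\cdot,h_2)=\alpha$ we also have $X(\cdot,h_1)=\alpha$, contrary to (a). The same argument applies to $\beta$. So at most two values of $h$ have to be removed for each $J$.

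{\sc Step 3:} we consider the endpoints. Let $\gamma_i=(h_i,I_i)$, $i=1,2$. If $\gamma_1\ne\gamma_2$ have the same entry point or the same exit point, then $h_1\ne h_2$, and (a) fails for $J=I_1\cap I_2$.

Now suppose that $e^-(\gamma_1)=e^+(\gamma_2)=(\sigma,\xi)$. Then $0<\sigma<T$ and $\xi\in\{\alpha,\beta\}$. If $\xi=\alpha$, let $h:=\max\{h_1,h_2\}$. We have $X(\sigma,h)=\alpha$, whereas $\alpha<X(\cdot,h)<\beta$ in a punctured neighborhood of $\sigma$. This contradicts (b). If $\xi=\beta$, we use $\min\{h_1,h_2\}$ instead.
\end{proof}

Assume~\eqref{e:H}. By the Lusin--Souslin theorem, the injective Borel maps $e^\pm$ have Borel images and Borel inverses. The measures $\mu^\pm:=e^\pm_\#\pi$ are therefore $\sigma$-finite and mutually singular. For a Lagrangian $\theta$ we set $\theta^\pm:=\hat\theta\circ(e^\pm)^{-1}$. If $\rho\theta,b\rho\theta\in L^1(\Omega)$ and $\hat\theta\in L^1(\pi)$, formula~\eqref{e:green} becomes
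\begin{equation}\label{e:green2}
\Tr[\rho\theta]=\theta^+\mu^+-\theta^-\mu^- .
\end{equation}

\subsection{Solutions are constant along the characteristics}\label{ss:lagr}
We would like to use functions of $Q$ as test functions. The next lemma makes this possible.

\begin{lemma}\label{l:approx}
Assume that $u:=\rho\theta$ and $bu$ are summable and that~\eqref{e:H2} holds. Let $K>0$ and $Q^K:=\max\{-K,\min\{Q,K\}\}$. Then there are Lipschitz functions $Q_n$ on $\R^2$ such that
\[
|\Omega\cap\{Q_n\ne Q^K\}|\to0,\qquad\int_\Omega|u\,\partial_tQ_n+bu\,\partial_xQ_n|\,dx\,dt\to0 .
\]
\end{lemma}

\begin{proof}
We extend $Q^K$ by even reflection across the sides of $\Omega$ and multiply by a fixed cut-off function equal to $1$ on $\Omega$. This gives $f\in W^{1,1}(\R^2)$ with $\omega_{\partial_xf}\le C_0\bar\omega_\rho$ and $\omega_{\partial_tf}\le C_0\bar\omega_{b\rho}$. Fix $s>0$ and set
\[
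R:=\frac{C_0\,\bar\omega_\rho(s)}s,\qquad M:=\frac{C_0\,\bar\omega_{b\rho}(s)}s,\qquad G:=\frac{|\partial_xf|}R+\frac{|\partial_tf|}M .
\]
Then $\omega_G(s)\le2s$. This forces $|\{G>2\}|<s$, and hence $\int_{\{G>2\}}G\le2s$.

In the coordinates $(Mt,Rx)$, the length of the gradient of $f$ is at most $G$. We apply Lemma~\ref{l:trunc} in these coordinates with $\lambda=2$. The Jacobian factor is the same on both sides of the measure estimate. We thus obtain a Lipschitz function $f_s$ such that
\[
|\partial_xf_s|\le CR,\qquad|\partial_tf_s|\le CM,\qquad|E_s|\le Cs,\quad\text{where }E_s:=\{f_s\ne f\}.
\]
A.e.\ on $\Omega\setminus E_s$ we have $(\partial_tf_s,\partial_xf_s)=\one_{\{|Q|<K\}}(-b\rho,\rho)$, so $u\,\partial_tf_s+bu\,\partial_xf_s=0$ there. Therefore
\[
\int_\Omega|u\,\partial_tf_s+bu\,\partial_xf_s|\le CM\omega_u(Cs)+CR\,\omega_{bu}(Cs)\le C\,\frac{\bar\omega_{b\rho}(s)\,\omega_u(s)+\bar\omega_\rho(s)\,\omega_{bu}(s)}s .
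\]
By~\eqref{e:H2}, the right-hand side tends to $0$ along some sequence $s_n\to0$. We take $Q_n:=f_{s_n}$.
\end{proof}

Let $F=F(t,x,h)$ belong to $C^1_c(\R^3)$, and choose $K$ so that $F=0$ for $|h|\ge K$. Lemma~\ref{l:approx} and the chain rule give
\begin{equation}\label{e:limit}
\lim_{n\to\infty}\big\langle\Tr[u],F(t,x,Q_n)\big\rangle=\int_\Omega\big[u\,(\partial_tF)(t,x,Q)+bu\,(\partial_xF)(t,x,Q)\big]\,dx\,dt .
\end{equation}

\begin{proposition}\label{p:lagr}
If $\theta$ satisfies i) in Definition~\ref{d:ibvp} and~\eqref{e:H2}, then $\theta$ is Lagrangian. If~\eqref{e:H} holds as well, then $\rho\theta$ has finite flux if and only if $\hat\theta\in L^1(\pi)$.
\end{proposition}

\begin{proof}
Set $g(t,h):=\theta(t,X(t,h))$ if $h\in\cG$ and $t\in D_h$, and $g:=0$ elsewhere on $\R^2$. By~\eqref{e:cv}, both $g$ and $g\,\partial_tX$ are summable.

{\sc Step 1:} we show that $\theta$ is Lagrangian. In~\eqref{e:limit} take $F=\varphi(t)\chi(x)f(h)$, with $\varphi\in C^1_c(]0,T[)$, $\chi\in C^1_c(]\alpha,\beta[)$ and $f\in C^1_c(\R)$. The left-hand side vanishes, because $u=\rho\theta$ solves the equation. By~\eqref{e:cv} and since $f$ is arbitrary,
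\begin{equation}\label{e:ode}
\int_0^Tg(t,h)\,\frac d{dt}\big[\varphi(t)\chi(X(t,h))\big]\,dt=0\qquad\text{for a.e.\ }h .
\end{equation}
We let $\varphi$ range in a countable dense set, and $\chi$ in a sequence $\chi_j$ with $\chi_j=1$ on $[\alpha+1/j,\beta-1/j]$. Then, for $h$ outside a single null set, \eqref{e:ode} holds for all $\varphi$ and all $\chi_j$.

If $\varphi$ is supported in a component $I$ of $D_h$ and $j$ is large, \eqref{e:ode} reads $\int g(t,h)\varphi'(t)\,dt=0$. So $g(\cdot,h)$ is a.e.\ equal on $I$ to its average, which we call $\hat\theta(h,I)$. By~\eqref{e:cv2}, $\theta$ is Lagrangian.

{\sc Step 2:} assume that~\eqref{e:H} holds and that $u$ has finite flux, of total variation $V$. In~\eqref{e:limit} take a function $F\in C^1_c(\R^2)$ of the variables $(t,h)$, multiplied by a cut-off in $x$ equal to $1$ near $[\alpha,\beta]$. We get
\[
\Big|\int_{\R^2}g\,\partial_tF\,dt\,dh\Big|\le V\,\|F\|_{L^\infty}.
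\]
Thus $\partial_tg$ is a measure of total variation at most $V$. By slicing~\cite[Theorem 3.103]{AFP}, the integral in $h$ of the essential variation of $g(\cdot,h)$ on $\R$ is at most $V$.

The function $g(\cdot,h)$ vanishes outside $]0,T[$. By Lemma~\ref{l:sep}(b), it also vanishes on a set of positive measure between any two components of $D_h$. Its essential variation is therefore at least $2\sum_I|\hat\theta(h,I)|$, and so $2\int|\hat\theta|\,d\pi\le V$. The converse implication is part of Lemma~\ref{l:green}.
\end{proof}

\subsection{Existence and uniqueness}\label{ss:end}

\begin{proposition}\label{p:formula}
Assume~\eqref{e:H}, and let $\theta$ satisfy i) in Definition~\ref{d:ibvp} and~\eqref{e:H2}. Then $\theta$ solves~\eqref{e:ibvp} if and only if
\begin{equation}\label{e:formula}
\theta(t,x)=\vartheta\big(e^-(\gamma_{t,x})\big)\qquad\rho\text{-a.e.}
\end{equation}
If $\rho$ and $\rho\theta$ have finite flux, this is also equivalent to~\eqref{e:bc} with $\tilde\rho=\rho$.
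\end{proposition}

\begin{proof}
By Proposition~\ref{p:lagr}, $\theta$ is Lagrangian, and~\eqref{e:formula} means that $\theta^-=\vartheta$ $\mu^-$-a.e.

Let $\tilde\rho=\rho\eta$ with $0\le\eta\le1$, and assume that $\tilde\rho$ and $\tilde\rho\theta$ have finite flux. Both $\eta$ and $\eta\theta$ satisfy the assumptions of Proposition~\ref{p:lagr}. Hence $\eta$ is Lagrangian, $\hat\eta$ and $\hat\eta\hat\theta$ belong to $L^1(\pi)$, and~\eqref{e:green2} gives
\[
\Tr[\tilde\rho]=\eta^+\mu^+-\eta^-\mu^-,\qquad\Tr[\tilde\rho\theta]=\theta^+\eta^+\mu^+-\theta^-\eta^-\mu^- .
\]
Since $\mu^+$ and $\mu^-$ are mutually singular, \eqref{e:bc} for this $\tilde\rho$ is equivalent to
\begin{equation}\label{e:eta}
\theta^-=\vartheta\qquad\eta^-\mu^-\text{-a.e.}
\end{equation}
So~\eqref{e:formula} implies that $\theta$ is a solution. The choice $\eta=1$ gives the last assertion.

Conversely, let $\theta$ be a solution. We cover $\cC$ by countably many Borel sets $\mathcal A$ of finite $\pi$-measure, on each of which $\hat\theta$ is bounded. By Lemma~\ref{l:green}, for $\eta(t,x):=\one_{\mathcal A}(\gamma_{t,x})$ both $\rho\eta$ and $\rho\eta\theta$ have finite flux. Applying~\eqref{e:eta} to each of these functions $\eta$, we obtain~\eqref{e:formula}.
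\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:unb}]
By Proposition~\ref{p:formula}, every solution that satisfies~\eqref{e:H2} is given by~\eqref{e:formula}. This proves Theorem~\ref{t:unb} and the uniqueness of bounded solutions.

If $\vartheta$ is bounded, define $\theta$ by~\eqref{e:formula} where $\gamma_{t,x}$ is defined, and by $0$ elsewhere. Then $|\theta|\le\sup|\vartheta|$, so~\eqref{e:H2} holds. By Lemma~\ref{l:green} and Proposition~\ref{p:formula}, $\theta$ is a solution.
\end{proof}

\begin{remark}
The same argument gives existence for unbounded data whenever the function~\eqref{e:formula} satisfies $\rho\theta,b\rho\theta\in L^1(\Omega)$ and~\eqref{e:H2}. By~\eqref{e:cv2}, this function satisfies $\int_\Omega\rho|\theta|^r\le T\int|\vartheta|^r\,d\mu^-$. For instance, let $1\le r<\infty$, $\rho\in L^\infty$, $b\in L^{r'}$ and $\vartheta\in L^r(\mu^-)$. Then, by~\eqref{e:holder}, there is exactly one solution with $\rho\theta\in L^r(\Omega)$.
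\end{remark}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

We number the entries of a $2\times2$ matrix by rows and set
\[
A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix},\qquad d(A):=a_2a_3-a_1a_4 .
\]
We call $A$ \emph{admissible} if $d(A)=0$ and $a_1>0$. Equivalently,
\begin{equation}\label{e:adm}
A=\begin{pmatrix}\rho&b\rho\\u&bu\end{pmatrix}\qquad\text{with }\rho>0 .
\end{equation}
A field of admissible matrices with divergence-free rows thus provides a velocity $b$, a density $\rho$ and a second solution $u$ of the continuity equation. We construct such a field whose boundary values are those of a \emph{non-singular} constant matrix.

For a scalar function $\phi$ we write $\nabla^\perp\phi:=(\partial_x\phi,-\partial_t\phi)$. For $\R^2$-valued maps, this operator acts row by row.

\subsection{A staircase construction}
The first lemma is the classical pyramid construction, see~\cite{Cellina}.

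\begin{lemma}\label{l:pyr}
Let $\xi_1,\xi_2,\xi_3\in\R^2$ be affinely independent, and assume that $\sum\kappa_i\xi_i=0$ with $\kappa_i>0$ and $\sum\kappa_i=1$. Let $U$ be a bounded open set and $\delta>0$. Then there are a Lipschitz function $\phi$, vanishing outside $U$, and disjoint open sets $U^i\subseteq U$ such that $|\phi|\le\delta$, $|U^i|=\kappa_i|U|$ and $\nabla^\perp\phi=\xi_i$ on $U^i$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the linear function with $\nabla^\perp\ell_i=\xi_i$. The function $\phi_0:=(1+\min_i\ell_i)^+$ is supported on a triangle. By Vitali's theorem, we can cover almost all of $U$ by disjoint small homothetic copies of this triangle. On each copy we place the corresponding rescaling of $\phi_0$. The volume fractions are determined by $\int\nabla^\perp\phi=0$.
\end{proof}

\begin{lemma}\label{l:stair}
Let $(G_k)_{k\ge0}$ be singular matrices with non-negative first entry and $\sum|G_k|<\infty$. Set $M_k:=\sum_{j\ge k}G_j$ and $V_k:=d(M_k)$, and assume that $V_k$ is strictly decreasing. Set
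\[
H_k:=\frac{G_k}{V_k-V_{k+1}},
\]
and fix numbers $\ee_k\in\,]0,1]$. Then there are
\begin{itemize}
\item a matrix $A_0$ with $d(A_0)>0$ and $|A_0-M_0/V_0|\le\ee_0$,
\item a continuous map $\Psi\in W^{1,1}(\R^2;\R^2)$ vanishing outside $S:=\,]0,1[^2$,
\item disjoint open sets $O_k$ covering almost all of $S$, with $|O_k|\le2(V_k-V_{k+1})/V_0$,
\end{itemize}
such that $A:=A_0+\nabla^\perp\Psi$ is admissible and satisfies $|A-H_k|\le\ee_k$ a.e.\ on $O_k$, for every $k$.
\end{lemma}

\begin{proof}
{\sc Step 1:} we reduce to admissible matrices. Each $G_k$ can be written as $v\otimes w$ with $v_1,w_1\ge0$. Increasing $v_1$ and $w_1$ slightly, we obtain an admissible matrix $\tilde G_k$. Define $\tilde M_k,\tilde V_k,\tilde H_k$ accordingly. If the perturbations tend to $0$ fast enough, each $\tilde M_k$ is as close to $M_k$ as we wish. So we can arrange that $\sum|\tilde G_k|<\infty$ and that, for every $k$,
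\[
0<\tilde V_k-\tilde V_{k+1}\le\tfrac32(V_k-V_{k+1}),\qquad|\tilde H_k-H_k|\le\ee_k/2 ,
\]
and also $\tilde V_0\ge\frac34V_0$ and $|\tilde M_0/\tilde V_0-M_0/V_0|\le\ee_0$. Since $\tilde V_k\to0$, all $\tilde V_k$ are positive.

{\sc Step 2:} we find the rank-one connections. Set $A_k:=\tilde M_k/\tilde V_k$ and $f_k:=\tilde V_{k+1}/\tilde V_k\in\,]0,1[$. Then
\[
A_k=f_kA_{k+1}+(1-f_k)\tilde H_k,\qquad d(A_k)=1/\tilde V_k=f_k\,d(A_{k+1}),\qquad d(\tilde H_k)=0 .
\]
Since $d$ is a quadratic form,
\[
d(A_k)=f_k\,d(A_{k+1})+(1-f_k)\,d(\tilde H_k)-f_k(1-f_k)\,d(A_{k+1}-\tilde H_k).
\]
It follows that $d(A_{k+1}-\tilde H_k)=0$. So $A_{k+1}-\tilde H_k=v_k\otimes w_k$ for some non-zero vectors $v_k,w_k$.

On the plane $\tilde H_k+v_k\otimes\R^2$ the function $d$ is affine. It vanishes at $\tilde H_k$ but not at $A_{k+1}$, so its zero set is a line through $\tilde H_k$ that misses $A_{k+1}$. On this line we choose two distinct matrices $H_k^\pm$ with midpoint $\tilde H_k$. We take them so close to $\tilde H_k$ that they are admissible and $|H_k^\pm-H_k|\le\ee_k$. Then $A_k$ lies in the interior of the triangle with vertices $A_{k+1},H_k^+,H_k^-$, and the weight of $A_{k+1}$ is $f_k$.

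{\sc Step 3:} we iterate. Start from the field $A^{(0)}\equiv A_0$ on $U_0:=S$. Suppose that $A^{(k)}=A_k$ on an open set $U_k$ of measure $\tilde V_k/\tilde V_0$. By Lemma~\ref{l:pyr}, there is a Lipschitz function $\phi_k$, vanishing outside $U_k$ and with $|v_k\phi_k|\le2^{-k}$, such that
\[
A^{(k+1)}:=A^{(k)}+v_k\otimes\nabla^\perp\phi_k
\]
has the following properties. It equals $A_{k+1}$ on an open set $U_{k+1}\subseteq U_k$ of measure $\tilde V_{k+1}/\tilde V_0$. It takes the values $H_k^\pm$ on an open set $O_k\subseteq U_k$ of measure $(\tilde V_k-\tilde V_{k+1})/\tilde V_0$.

The sets $O_k$ cover almost all of $S$. Let $A:=A^{(k+1)}$ on $O_k$. Then
\[
\|A-A^{(k)}\|_{L^1(S)}\le\frac{|\tilde M_k|}{\tilde V_0}+\sum_{j\ge k}|O_j|\,(|H_j|+1)\le\frac{|\tilde M_k|}{\tilde V_0}+C\sum_{j\ge k}|G_j|+CV_k\longrightarrow0 .
\]
So the series $\Psi:=\sum_kv_k\phi_k$ converges uniformly and in $W^{1,1}$, and $A=A_0+\nabla^\perp\Psi$ on $S$.
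\end{proof}

\begin{remark}\label{r:bounded}
Assume in addition that all $G_k$ have non-negative entries and zero fourth entry. If the $\ee_k$ are small enough, then $a_3\ge-a_1/2$ a.e.\ on $S$. Indeed, either the third entry of $H_k$ is positive, or the second row of $H_k$ vanishes. In the latter case the first row does not vanish, so the ratio $a_3/a_1$ is small for admissible matrices near $H_k$.

We can then add the second row to the first in $A$, $A_0$ and $\Psi$. The new field $A$ is still admissible, and $d(A_0)$ is unchanged. In the notation~\eqref{e:adm}, $b$ is unchanged and $\rho$ is replaced by $\rho+u\ge\rho/2$. For the new density we have $|u|\le\rho$.
\end{remark}

\subsection{From the staircase to a non-trivial solution}

\begin{lemma}\label{l:embed}
Let $\Psi\in W^{1,1}(\R^2;\R^2)$ be continuous and vanish outside $S$, and let $A=A_0+\nabla^\perp\Psi$ be admissible a.e.\ on $S$. Assume that $d(A_0)\ne0$ and that the first row of $A_0$ has positive entries. Then there are a nearly incompressible field $b$ on $\Omega$, with density $\rho>0$ and continuous potential $Q$, and functions $u,\theta$ such that:
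\begin{itemize}
\item[(a)] on a small square $S'\Subset\Omega$, the matrix~\eqref{e:adm} is a rescaled copy of $A$, while outside $S'$ the density is constant and $b,u$ are bounded;
\item[(b)] $\theta-u/\rho$ is bounded, $\theta$ vanishes near $\Gamma$, and $\rho\theta\not\equiv0$;
\item[(c)] $\theta$ solves~\eqref{e:ibvp} with zero data.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\rho_0,m_0)$ and $(u_0,n_0)$ be the rows of $A_0$. The numbers $c_1:=u_0/\rho_0$ and $c_2:=n_0/m_0$ are distinct. Let $S'=J\times L$ be a square of small side $\delta$, with the same center as $\Omega$. The field
\[
\begin{pmatrix}\rho_0&m_0\one_J(t)\\ \rho_0\big(c_2+(c_1-c_2)\one_L(x)\big)&n_0\one_J(t)\end{pmatrix}
\]
has divergence-free rows, is admissible outside $S'$, and equals $A_0$ on $S'$. On $S'$ we replace it by the rescaled copy of $A$. The rows remain divergence-free, and~\eqref{e:adm} defines $\rho,b,u$ on $\Omega$. The potential $Q$ is continuous, and outside $S'$ we may take $Q=\rho_0x-m_0\int_0^t\one_J$. Set
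\[
\theta:=u/\rho-c_2-(c_1-c_2)\one_L(Q/\rho_0).
\]
The pair $(\rho,b\rho)\one_L(Q/\rho_0)$ equals $\nabla^\perp F(Q)$ for a piecewise affine function $F$. Hence $\rho\theta$ solves the continuity equation. Outside $S'$,
\[
\theta(t,x)=(c_1-c_2)\Big[\one_L(x)-\one_L\Big(x-\frac{m_0}{\rho_0}\int_0^t\one_J\Big)\Big].
\]
This vanishes for times before $J$ and, if $\delta$ is small, near the lateral sides. It does not vanish identically for times after $J$. Finally, since $\theta=0$ near $\Gamma$, condition~\eqref{e:bc} holds with $\vartheta=0$ for every $\tilde\rho$ as in Definition~\ref{d:ibvp}.
\end{proof}

\subsection{Conclusion of the proof}
{\sc Step 1:} we choose a path of matrices. Set
\[
z_1:=\omega_1,\qquad z_2:=\omega_2,\qquad z_3:=\min\{\omega_3,s/\omega_2\},\qquad z_4:=\min\{\omega_4,s/\omega_1\},
\]
and
\[
M(s):=\begin{pmatrix}z_1(s)&z_2(s)\\z_3(s)&-z_4(s)\end{pmatrix}.
\]
Each $z_l$ is non-decreasing and at most $\omega_l$, and $z_l(s)/s$ is non-increasing. We have
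\[
d(M(s))=z_2z_3+z_1z_4=\min\{\omega_2\omega_3,s\}+\min\{\omega_1\omega_4,s\}.
\]
By~\eqref{e:notH}, there are $c\in\,]0,1]$ and $s_0>0$ such that
\begin{equation}\label{e:dM}
cs\le d(M(s))\le2s\qquad\text{for }0<s\le s_0 .
\end{equation}
In the case $\omega_3=\omega_1$, $\omega_4=\omega_2$ we take $z_4:=0$ instead. Then~\eqref{e:dM} still holds, possibly with a smaller $c$.

{\sc Step 2:} we split the path into singular increments. Let $N:=4/c$ and $s_n:=N^{-n}s_0$. Fix $n$ and write
\[
z_l=z_l(s_n),\qquad z'_l=z_l(s_{n+1})\ge z_l/N,\qquad y_l=z_l-z_l'\ge0 .
\]
By~\eqref{e:dM},
\[
\frac{cs_n}2\le d(M(s_n))-d(M(s_{n+1}))\le\sum_{l=1}^4y_l\,z_{5-l}.
\]
So there is an index $j$ with $y_jz_{5-j}\ge cs_n/8$. Let $i,i'$ be the two indices other than $j$ and $5-j$. We pass from $M(s_n)$ to $M(s_{n+1})$ in three moves:
\begin{enumerate}
\item lower $z_j$ by $y_j/2$ and $z_i$ by $y_i$;
\item lower $z_j$ by another $y_j/2$ and $z_{i'}$ by $y_{i'}$;
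\item lower $z_{5-j}$ by $y_{5-j}$, omitting this move if $y_{5-j}=0$.
\end{enumerate}
Let $G_0,G_1,\dots$ be the matrices subtracted in these moves, for $n=0,1,\dots$. We call the moves from $M(s_n)$ to $M(s_{n+1})$ the $n$-th block. The non-zero entries of each $G_k$ lie in a single row or column, so $G_k$ is singular. Its first entry is non-negative.

In moves (1) and (2), $d$ decreases by at least $y_jz_{5-j}/2\ge cs_n/16$. In move (3), $d$ decreases by $y_{5-j}z'_j$. So the only non-zero entry of the corresponding $H_k$, which has index $5-j$, has absolute value
\[
\frac1{z_j'}\le\frac N{z_j}\le\frac{8N}c\,\frac{z_{5-j}}{s_n}.
\]
Hence $V_k$ is strictly decreasing and, for $l=1,\dots,4$,
\begin{equation}\label{e:blocks}
|(H_k)_l|\le C\,\frac{\omega_l(s_n)}{s_n}\quad\text{for $k$ in block }n,\qquad\sum_{k\text{ in blocks }\ge n}|(G_k)_l|=z_l(s_n)\le\omega_l(s_n).
\end{equation}
In particular, Lemma~\ref{l:stair} applies. If $\ee_0$ is small, the first row of $A_0$ has positive entries.

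{\sc Step 3:} we estimate the moduli of the entries $a_l$ of $A$. Let $E\subseteq S$ with $|E|\le s$, and let $s_{n+1}<s\le s_n$. We use the first bound in~\eqref{e:blocks} on the blocks up to $n$. On the later blocks we use the second bound, together with $|O_k|\,|(H_k)_l|\le C|(G_k)_l|$. This gives
\[
\int_E|a_l|\le Cs+Cs\,\frac{\omega_l(s_n)}{s_n}+C\omega_l(s_{n+1})\le C\omega_l(s),
\]
by the concavity and monotonicity of $\omega_l$. Since $a_l$ is summable, the bound $\omega_{a_l}\le C\omega_l$ extends to $s>s_0$.

{\sc Step 4:} we apply Lemma~\ref{l:embed}. We have $\rho|\theta|\le|u|+C\rho$, and we assumed $\omega_1\le\omega_3$ and $\omega_2\le\omega_4$. So the four bounds in Theorem~\ref{t:sharp} follow from Step 3.

In the case $\omega_3=\omega_1$, $\omega_4=\omega_2$ we have $z_4=0$, and we apply Remark~\ref{r:bounded} before Lemma~\ref{l:embed}. Adding the rows preserves the bounds of Step 3 and, for small $\ee_0$, the positivity of the first row of $A_0$. It makes $u/\rho$ bounded, and hence $\theta$ is bounded. \qed

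\section{Proofs of Corollaries~\ref{c:comp} and~\ref{c:leb}}\label{s:cor}

\subsection{Proof of Corollary~\ref{c:comp}}
The first two assertions follow from Proposition~\ref{p:formula} and Lemma~\ref{l:green}. If $\rho$ has finite flux, then $\pi$ is finite by Proposition~\ref{p:lagr} applied to the constant $1$. Formula~\eqref{e:green2} then gives
\[
\Tr[\rho]=\mu^+-\mu^-,\qquad\Tr[\rho\theta]=\theta^+\mu^+-\theta^-\mu^-,\qquad\Tr[\rho\Lambda(\theta)]=\Lambda(\theta^+)\mu^+-\Lambda(\theta^-)\mu^- .
\]
The last assertion follows because $\mu^+$ and $\mu^-$ are mutually singular. \qed

\subsection{Proof of Corollary~\ref{c:leb}}
In the stated ranges, \eqref{e:H} and~\eqref{e:H2} follow from H\"older's inequality and~\eqref{e:holder}. It remains to give counterexamples outside these ranges.

For i), assume that $\frac1p+\frac1q>1$ and choose $a$ with $1-\frac1p<a<\frac1q$. We apply Theorem~\ref{t:sharp} with $\omega_1=\omega_3=s^a$ and $\omega_2=\omega_4=s^{1-a}$. Since $f^*(s)\le\omega_f(s)/s$, we get $\rho\in L^p$ and $b\rho\in L^q$.

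For iii), assume that $\Sigma:=\frac1p+\frac1q+\frac1r>1$ and set
\[
\kappa:=2^{1/(p\Sigma)},\qquad\nu:=2^{1/(q\Sigma)},\qquad\lambda:=2^{1/(r\Sigma)} .
\]
Then $\kappa\nu\lambda=2$. Since $r\le p$ and $\Sigma>1$, we have $r<\infty$ and $\frac1p+\frac1q>0$. So $\lambda>1$ and $\kappa\nu>1$. We apply Lemma~\ref{l:stair} to
\[
G_{2n}:=\begin{pmatrix}(\lambda\nu)^{-n}&\lambda^{-n}\\0&0\end{pmatrix},\qquad G_{2n+1}:=\begin{pmatrix}(\lambda\nu)^{-n}&0\\(\kappa\nu)^{-n}&0\end{pmatrix}.
\]
Here $V_{2n}=2^{-n}V_0$ and $V_{2n+1}=V_{2n}/\lambda$. So $V_k-V_{k+1}$ is positive and comparable to $2^{-n}$ for $k\in\{2n,2n+1\}$. If the $\ee_k$ are small, then on $O_{2n}\cup O_{2n+1}$, whose measure is at most $C2^{-n}$, the functions in~\eqref{e:adm} satisfy
\[
C^{-1}\kappa^n\le\rho\le C\kappa^n,\qquad|b|\le C\nu^n,\qquad|u|\le C\lambda^n .
\]
If $p<\infty$ then $\kappa^p=2^{1/\Sigma}<2$, and if $p=\infty$ then $\kappa=1$. The same holds for the pairs $(\nu,q)$ and $(\lambda,r)$. Thus $\rho\in L^p$, $b\in L^q$ and $u\in L^r$, and $C^{-1}\le\rho\le C$ if $p=\infty$. Lemma~\ref{l:embed} now gives a non-trivial solution with zero data and $\rho|\theta|\le|u|+C\rho\in L^r$.

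For ii), we use the same construction with $r=p$ and apply Remark~\ref{r:bounded} before Lemma~\ref{l:embed}. The new density belongs to $L^p$, the field $b$ is unchanged on $S$, and $\theta$ is bounded. \qed

\end{document}
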